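\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\eps}{\varepsilon}

\title{Private Information Design for Congestion Games\\ with Unknown Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A navigation service that knows the state of a road network can send a different message to each driver. We study the complexity of choosing such private signals to minimize the expected total cost in non-atomic network congestion games.
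First, we consider one commodity, affine costs, and two equally likely demands. Here optimal public signaling is known to admit a fully polynomial-time approximation scheme. We prove that optimal private signaling is \NP-hard to approximate within some constant factor.
Second, we determine the approximation threshold of private signaling in general: it equals the price of anarchy, which is achieved by revealing the state. For affine costs, beating $4/3$ is \NP-hard with three states of unknown offsets, and also with unknown demand at a constant number of sources. For polynomial costs of any fixed degree, the matching bound holds on series-parallel networks.
Third, we give an efficient polynomial-time approximation scheme for one commodity, affine costs, and any number of demands, provided that congestion increases the cost of an edge by at most a constant factor.
\end{abstract}

\section{Introduction}

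Drivers choose routes that are good for themselves, and the resulting traffic can be inefficient. In a non-atomic network congestion game with affine costs, the total travel time in a Wardrop equilibrium can exceed the optimum by a factor of $4/3$~\cite{RT02}. Information design tries to recover this loss without tolls or new roads. A principal, such as a navigation service, observes a random state of the network and commits to a rule for informing the drivers about it.

The algorithmic theory of this problem has concentrated on \emph{public} signals, which all drivers see. In particular, Griesbach, Hoefer, Klimm, and Koglin~\cite{GHKK24} study an unknown volume of traffic. They give a fully polynomial-time approximation scheme (FPTAS) when the demand takes two values, and they show that full information revelation is the best public scheme on series-parallel networks. A navigation service, however, talks to each driver separately. This helps even on two parallel edges.

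\begin{example}
Two parallel edges have costs $x$ and $1$. The demand is $1$ or $4$, each with probability $1/2$. After any public signal, every driver has expected cost $1$ in equilibrium. Every public scheme therefore has total cost $2.5$.

Now let the principal recommend the two edges privately to random groups of drivers, of volumes $(x_1,x_2)=(0.5,0.5)$ for low demand and $(1.1,2.9)$ for high demand. A driver who is sent to the second edge concludes that the demand is probably high and the first edge overloaded. Indeed,
\[
\E[x_2(1-x_1)]=\tfrac12(0.25-0.29)<0
\quad\text{and}\quad
\E[x_1(x_1-1)]=\tfrac12(-0.25+0.11)<0,
\]
so nobody gains by switching. The total cost drops to $\frac12(0.75+4.11)=2.43$. \hfill$\blacksquare$
\end{example}

Can a principal compute near-optimal private signals efficiently, at least when the uncertainty is as simple as in this example?

\paragraph{Contribution.}
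Our main result is that the answer is negative unless $\textsf{P}=\NP$. Optimal private signaling has no polynomial-time approximation scheme (PTAS) for one commodity, affine costs, and two equally likely demands (Theorem~\ref{thm:two}). This is the setting of the FPTAS in~\cite{GHKK24}. The hard networks are acyclic and have polynomially many paths.

With two states there is very little to know about nature. The hardness comes from what drivers believe about \emph{each other}. In Section~\ref{sec:structure} we construct a network with a constant number of sources in which correlated recommendations hold the drivers to arbitrarily many prescribed routes, at almost no cost. Section~\ref{sec:gap} combines this network with Label Cover, and Section~\ref{sec:two} replaces the sources by a single uncertain demand.

In Section~\ref{sec:full} we obtain tight bounds. Full information revelation approximates the best private scheme within the price of anarchy, and we show that it is \NP-hard to do better. For affine costs this holds with unknown demand at a constant number of sources, and with one commodity and three states of unknown offsets (Theorem~\ref{thm:tight}). If the number of states is unrestricted, a much simpler reduction gives the tight bound for every polynomial degree on series-parallel networks (Theorem~\ref{thm:poly}).

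The instances behind Theorem~\ref{thm:two} contain edges whose cost can be far above their free-flow cost. Section~\ref{sec:ptas} shows that this is necessary. If the ratio is bounded, there is an efficient PTAS for all single-commodity networks with affine costs and any number of demands (Theorem~\ref{thm:ptas}).

The constant in Theorem~\ref{thm:two} is extremely close to $1$, and the running time in Theorem~\ref{thm:ptas} has a tower-type dependence on the accuracy. We do not determine the exact threshold for one commodity with two demands, or the complexity on parallel edges.

\paragraph{Related Work.}
For public signals and unknown offsets, Bhaskar et al.~\cite{BCKS16} proved that beating $4/3$ is \NP-hard when the number of states is part of the input. Griesbach et al.~\cite{GHKK22} characterized when full information revelation is optimal in that model and gave exact algorithms for special cases. Hardness for public signals does not imply hardness for private ones, since the two problems have different optima.

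An example of Cheng, Dughmi, and Xu, reported in~\cite{Dughmi17}, shows that private signals can outperform public ones in routing games. Nachbar and Xu~\cite{NX} showed that the advantage over full information is at most the price of anarchy, and that this is tight. Private signals on small or parallel networks were studied in~\cite{VFH15,DKM17,TT17}. Zhu and Savla~\cite{ZS} formulated the design problem as a generalized problem of moments. Ambrogio et al.~\cite{ACC} gave conditions under which private signals attain the system optimum. Our solution concept is the Bayes correlated Wardrop equilibrium of Koessler et al.~\cite{KST}. Algorithms and hardness results for \emph{atomic} games appear in~\cite{CCMG,ZNX}. To our knowledge, neither a hardness result nor a PTAS on general networks was known for private signaling in non-atomic routing games.

We use several ideas from elsewhere. Lemma~\ref{lem:repair} is a Bayesian form of a standard variational argument; see Cheng and Jiang~\cite{CJ} for sharp bounds without uncertainty. Lemma~\ref{lem:steer} uses authentication by hashing~\cite{WC81}. It is related in spirit to the result of Gensbittel et al.~\cite{GPR} that beliefs of arbitrarily high order can matter in zero-sum games. Lemma~\ref{lem:cover} uses partition systems as in~\cite{Feige98} and the view of Label Cover through collision probabilities from~\cite{DS14}. The PTAS rests on an energy increment argument as in regularity lemmas~\cite{FK99}.

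\section{Preliminaries}

\paragraph{Network Congestion Games.}
A network is a directed graph with one or more sources and a common destination $t$. It is \emph{single-commodity} if it has one source $s$. A \emph{flow} $x$ assigns a volume $x_P\ge0$ to every path $P$ from a source to $t$. Its \emph{value} is $\sum_Px_P$, and the load of an edge $e$ is $x_e=\sum_{P\ni e}x_P$. Unless stated otherwise, costs are affine, $c_e(x_e)=a_ex_e+b_e$ with $a_e,b_e\ge0$. We write
\[
c_P(x)=\sum_{e\in P}c_e(x_e),\qquad C(x)=\sum_ex_ec_e(x_e).
\]
A state $\theta$ is drawn from a finite set according to a known prior. With \emph{unknown demand}, the costs are fixed and $\theta$ determines the volume that starts at each source. For a single commodity this is a number $d_\theta>0$. With \emph{unknown offsets}, the demand is fixed and $\theta$ determines the constant terms of the costs. We omit $\theta$ from the notation for costs.

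\paragraph{Signaling.}
A \emph{private signaling scheme} has a finite set $\Sigma$ of signals, each attached to a source. It specifies a finitely supported random vector $y\in\R_{\ge0}^\Sigma$, jointly distributed with $\theta$, whose entries add up to the realized demand at every source. A random group of players of volume $y_\sigma$ sees $\sigma$ and nothing else.

A \emph{profile} assigns to each signal $\sigma$ a flow $f_\sigma$ of value $1$ from its source. It induces the random flow $x=\sum_\sigma y_\sigma f_\sigma$ and has cost $\E[C(x)]$. By Bayes' rule, a player who sees $\sigma$ expects path $Q$ to cost $\E[y_\sigma c_Q(x)]/\E[y_\sigma]$. The \emph{regret} of the profile is
\begin{equation}\label{eq:regret}
\E[C(x)]-\sum_{\sigma}\min_Q\E[y_\sigma c_Q(x)],
\end{equation}
where $Q$ ranges over the paths from the source of $\sigma$. An \emph{equilibrium} is a profile with regret $0$. The public schemes of~\cite{GHKK24} are those in which $y$ always has a single non-zero entry.

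A random flow $x$ can itself be viewed as a scheme and a profile: the signals are the paths, $y=x$, and everyone follows the recommendation. We call this the \emph{direct scheme} of $x$, and we speak of the regret of $x$. The regret is $0$ exactly if $x$ is \emph{obedient}, that is,
\[
\E[x_Pc_P(x)]\le\E[x_Pc_Q(x)]\qquad\text{for all paths $P,Q$ with the same source.}
\]
The flow of any equilibrium is obedient, because $\E[x_P(c_P-c_Q)]=\sum_\sigma f_{\sigma,P}\,\E[y_\sigma(c_P-c_Q)]\le0$. Hence the optimal cost $\OPT$ of private signaling is the infimum of $\E[C(x)]$ over obedient random flows that route the realized demand. Our hardness results concern the number $\OPT$, so they do not depend on how schemes are represented.

\section{Structural Properties}\label{sec:structure}

We first show that it suffices to construct profiles with small regret. For vectors of edge loads, let $\langle x,x'\rangle_a=\sum_ea_ex_ex'_e$ and $\|x\|_a^2=\langle x,x\rangle_a$.

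\begin{lemma}\label{lem:repair}
Every scheme has an equilibrium. If some profile of the scheme has cost $C$ and regret at most $r$, then every equilibrium has cost at most $C+\sqrt{rC}$.
\end{lemma}

\begin{proof}
The potential $\E\sum_e\int_0^{x_e}c_e(z)\,dz$ is convex in the profile, and its derivative with respect to $f_{\sigma,Q}$ is $\E[y_\sigma c_Q(x)]$. So the equilibria are its minimizers (cf.~\cite{WAO21}). Let $x$ and $x^*$ be the flows of the given profile and of an equilibrium. By~\eqref{eq:regret},
\[
\E\sum_ec_e(x_e)(x_e-x^*_e)\le r
\qquad\text{and}\qquad
\E\sum_ec_e(x^*_e)(x^*_e-x_e)\le0 .
\]
Adding these gives $\E\|x-x^*\|_a^2\le r$. The second inequality and Cauchy--Schwarz now yield
$\E[C(x^*)]\le\E\sum_ec_e(x_e^*)x_e=C+\E\langle x^*-x,x\rangle_a\le C+\sqrt{rC}$.
\end{proof}

In particular, all equilibria of a scheme have the same cost. Also, adding $\iota$ to all slopes changes costs and regrets by at most $\iota|E|d^2$, where $|E|$ is the number of edges and $d$ the largest total demand. By Lemma~\ref{lem:repair}, our hardness results for affine costs therefore also hold with strictly positive slopes, as assumed in~\cite{GHKK24}.

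The next lemma is the main technical step. It involves two groups of players, \emph{travelers} $x$ and \emph{blockers} $x'$. The blockers appear rarely, and the network is almost free on average. Still, every traveler expects every path except the recommended one to be expensive. In this lemma, paths end in a set $\Omega$ of terminals.

\begin{lemma}\label{lem:steer}
For all rational $\gamma\in(0,1)$ and $\Gamma\ge1$ there is a constant $K_0$ with the following property. Given a finite set $\Omega$, one can construct in time polynomial in $|\Omega|$ an acyclic network with $K_0$ sources, terminals $\Omega$, costs $a_ex_e$, and polynomially many paths. For every distribution $\nu$ on $\Omega$ with $\nu\le\Gamma/|\Omega|$, there are jointly distributed random flows $x,x'$ and an event, the \emph{alarm}, such that:
\begin{enumerate}
\item[(a)] The flow $x$ always delivers $\nu(\omega)$ to each terminal $\omega$. The flow $x'$ has value at most $1$ and vanishes outside the alarm.
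\item[(b)] $\E[x_P\one_{\mathrm{alarm}}]\le\gamma\,\E[x_P]$ for every path $P$, and the alarm has probability at most $\gamma$.
\item[(c)] $\E[C(x+x')]\le\gamma$.
\item[(d)] $\E[x_Pc_Q(x+x')]\ge2\,\E[x_P]$ for all paths $P\ne Q$ with the same source.
\item[(e)] In all but at most $K_0$ outcomes, $x$ and $x'$ are spread evenly over the sources. The probabilities of the exceptional outcomes, and the volumes of $x$ and $x'$ at the sources in these outcomes, depend only on $\gamma$ and $\Gamma$.
\end{enumerate}
\end{lemma}

In the construction, a path is named by a sequence of blocks whose lengths double. The source fixes only the first block. Each later block gets a hash value, under a key that is read off the two preceding blocks. A deviating traveler changes some block for the first time, and must use the original key at that level. The blockers congest the edges that belong to a random key close to it.

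\begin{proof}
\textbf{Parameters.} Let $J_1$ be a square number and $N$ an integer, both chosen below. For $i\ge0$ let $n_i=2^{N+i}$, and for $i\ge2$ let $J_i=(N+i)^4$. For $i\ge1$ let $\kappa_i=J_i(N+i+5)$. Put
\[
\Gamma'=2\Gamma+1,\qquad a_1=\frac{\gamma}{8\Gamma'},\qquad a_0=2^{-\kappa_1}a_1,\qquad
\rho_i=\frac{8\sqrt{J_i}\,2^{-J_i}}{a_{i\bmod2}}\quad(i\ge1).
\]
We require
\begin{equation}\label{eq:param}
\sum_{i\ge1}\rho_i\le\gamma,\qquad
\sum_{i\ge1}J_i^{-1/2}\le\frac{\gamma}{32\Gamma'},\qquad
\kappa_{i+1}+\kappa_{i+2}\le n_i\quad\text{for all }i\ge0 .
\end{equation}
The terms with $i=1$ in the two sums do not depend on $N$ and are small for large $J_1$. Once $J_1$ is fixed, $1/a_0=2^{O(N)}$. The remaining terms then have sums tending to $0$ as $N\to\infty$, and the last condition holds for large $N$. So~\eqref{eq:param} can be met by constants that depend only on $\gamma$ and $\Gamma$.

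Let $K_0=2^{n_0}$, and let $T\ge3$ be the smallest odd integer with $2^{n_T}\ge|\Omega|$. Then $n_T=O(1+\log|\Omega|)$.

\medskip\noindent
\textbf{Keys.} For each length $n=n_i$, fix a code $\mathrm{enc}\colon\{0,1\}^n\to\{0,1\}^{16n}$ in which any two codewords differ in at least $1/4$ and at most $3/4$ of the positions. A greedy choice finds one in time $2^{O(n)}$: by Hoeffding's inequality, each codeword excludes at most a fraction $2e^{-2n}<2^{-n}$ of all strings.

A \emph{hash function} is given by a position $j$ and a bit $\beta$, and maps $m$ to $\mathrm{enc}(m)_j\oplus\beta$. A \emph{key} $k$ of level $i$ is a list of $J_i$ hash functions on $\{0,1\}^{n_i}$. We identify keys with their descriptions, which are the strings of $\kappa_i$ bits. The \emph{tag} $k(m)\in\{0,1\}^{J_i}$ is the list of hash values. For fixed $m$ and uniform $k$, the tag is uniform.

Two keys are \emph{$m$-neighbors} if they differ in exactly one hash function, and the two versions of this function disagree on $m$. This relation is symmetric. The $m$-neighbors of a key form a fraction $\pi_i=16n_iJ_i2^{-\kappa_i}$ of all keys. The tag of $m$ under a uniform $m$-neighbor of $k$ is $k(m)$ with one uniformly chosen bit flipped.

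\medskip\noindent
\textbf{Network.} A \emph{word} is a sequence $m=(m_0,\dots,m_T)$ of blocks $m_i\in\{0,1\}^{n_i}$. It determines keys $k_1,\dots,k_T$. The key $k_1$ consists of the first $\kappa_1$ bits of $m_0$, and
\[
k_i=(\text{first $\kappa_i$ bits of }m_{i-1})\oplus(\text{last $\kappa_i$ bits of }m_{i-2})\qquad(i\ge2).
\]
By~\eqref{eq:param}, no bit is used in two keys. The \emph{even view} of the word consists of $m_0$ and the pairs $(m_i,k_i(m_i))$ for even $i\ge2$. The \emph{odd view} consists of these pairs for odd $i$. Let $\calV_0$ and $\calV_1$ be the sets of all strings of these two formats.

For $j\in\{0,1\}$, \emph{layer} $j$ has one edge of cost $a_j|\calV_j|x$ for each element of $\calV_j$, and these edges are vertex-disjoint. All other edges have cost $0$. There is one source for each value of $m_0$, joined to the tails of all edges of layer $0$ with this $m_0$. For each word, an edge leads from the head of its even view to the tail of its odd view. Finally, fix a map $\{0,1\}^{n_T}\to\Omega$ whose fibers differ in size by at most one, and join the head of each odd view to the image of its block $m_T$.

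Paths from sources to terminals correspond bijectively to words. Words and views have $O(n_T)$ bits, so the construction takes polynomial time.

We record two facts about a uniformly random word.
\begin{enumerate}
\item[(F1)] Given all blocks of one parity, the keys of that parity are independent and uniform. Indeed, each such key $k_i$ is shifted by a prefix of its own block $m_{i-1}$ of the other parity. In particular, both views are uniform.
\item[(F2)] For $i\ge2$, the key $k_i$ is uniform given $m_i$ and the view of parity $i+1$. Indeed, these do not depend on the last $\kappa_i$ bits of $m_{i-2}$.
\end{enumerate}

\noindent
\textbf{Flows.} Let $\bar x$ be the following distribution on words. The blocks are independent, $m_0,\dots,m_{T-1}$ are uniform, and $m_T$ is uniform in the fiber of a terminal drawn from $\nu$. Every fiber has at least $2^{n_T}/(2|\Omega|)$ elements, so $\bar x$ is at most $2\Gamma$ times the uniform distribution.

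For each $i\in\{1,\dots,T\}$, with probability $\rho_i$ we raise an alarm of level $i$ and draw a uniform key $k$ of level $i$. If there is no alarm, $x=\bar x$ and $x'=0$. In outcome $(i,k)$,
\begin{itemize}
\item $x$ is $\bar x$ conditioned on $k_i$ being an $m_i$-neighbor of $k$, and
\item $x'$ has value $J_i^{-1/2}$ and is uniform on the words with $k_i=k$.
\end{itemize}
Under $\bar x$, as under the uniform distribution, $k_i$ is uniform and independent of $(m_i,\dots,m_T)$. So the condition defining $x$ has probability $\pi_i$ and does not change the law of $m_T$. This proves (a). Averaging $x$ over $k$ gives back $\bar x$, which proves (b). For $i\ge3$, neither condition involves $m_0$. There are $2^{\kappa_1}+2^{\kappa_2}\le K_0$ outcomes with $i\le2$, and their conditions involve only the uniform blocks $m_0,m_1,m_2$. This proves (e).

\medskip\noindent
\textbf{Cost.} Call $|\calV_j|$ times the load of an edge in layer $j$ its \emph{density}. A flow of value $v$ with densities at most $D$ costs at most $a_jDv$ in that layer. Recall that $x$ is at most $2\Gamma$ times the uniform distribution under the same condition.

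Consider outcome $(i,k)$ and layer $j=i\bmod2$. By (F1), the flow $x'$ is uniform on the views whose $i$-th tag is $k(m_i)$. We call these views \emph{blocked}. On them, $x'$ has density $2^{J_i}/\sqrt{J_i}$. Under the condition defining $x$, the $i$-th tag is instead uniform on $J_i$ values, so $x$ has densities at most $2\Gamma\cdot2^{J_i}/J_i$. This layer thus contributes at most $a_j\Gamma'2^{J_i}/J_i$ to $C(x)+C(x')$.

The other layer contributes at most $a_1\Gamma'$. For $i\ge2$ this follows from (F2), since neither condition changes the law of the other view. For $i=1$ both conditions have probability at least $2^{-\kappa_1}$, and the other layer has the factor $a_0=2^{-\kappa_1}a_1$. Without an alarm, each layer contributes at most $a_1\Gamma'$. Hence
\[
\E[C(x+x')]\le2\,\E[C(x)+C(x')]\le2\Bigl(2a_1\Gamma'+8\Gamma'\sum_{i}J_i^{-1/2}\Bigr)\le\gamma ,
\]
which is (c).

\medskip\noindent
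\textbf{Deviations.} Let $m\ne m'$ be words with $m_0=m'_0$, and let $i$ be the first index with $m_i\ne m'_i$. Both words have the same key $k_i$. So in outcome $(i,k)$, the path $m'$ uses a blocked view if $k(m'_i)=k_i(m'_i)$.

Among the alarms of level $i$, the flow $x_m$ equals $\bar x_m/\pi_i$ if $k$ is an $m_i$-neighbor of $k_i$, and is $0$ otherwise. A uniform neighbor $k$ arises from $k_i$ by replacing one hash function with a function $h$ whose position is uniform and whose value $h(m_i)$ is prescribed. By the choice of the code, $h(m'_i)\oplus h(m_i)$ takes each of its two values with probability at least $1/4$. So $h$ agrees with the replaced function on $m'_i$ with probability at least $1/4$, and then $k(m_i')=k_i(m_i')$. Therefore
\[
\E[x_m\,c_{m'}(x+x')]\ge\rho_i\,\bar x_m\cdot\frac14\cdot a_{i\bmod2}\frac{2^{J_i}}{\sqrt{J_i}}=2\bar x_m=2\,\E[x_m].
\]
This proves (d).
\end{proof}

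\section{A Gap Problem with Few Sources}\label{sec:gap}

We now attach a hard problem to the terminals. For functions on a finite set, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the uniform probability measure. A \emph{density} is a non-negative function with mean $1$. The following consequence of the hardness of Label Cover is proved in Appendix~\ref{app:cover}.

\begin{lemma}\label{lem:cover}
For every integer $q\ge2$ and every $\delta>0$ there is a constant $L$ such that the following cases are \NP-hard to distinguish. The input consists of finite sets $U,W$ and densities $g_{u\ell}$ on $W$ for $u\in U$ and $\ell\in[L]$.
\begin{description}
\item[Yes:] There are labels $\ell(u)$ and a set $W_0\subseteq W$ of size $|W|/q$ that contains the support of $g_{u\ell(u)}$ for every $u$.
\item[No:] Every $z\in\R_{\ge0}^{U\times[L]}$ satisfies $\bigl\|\sum_{u,\ell}z_{u\ell}(g_{u\ell}-1)\bigr\|\le\delta\|Z\|$, where $Z(u)=|U|\sum_\ell z_{u\ell}$.
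\end{description}
\end{lemma}

Call a function of a flow a \emph{deviation gain} if it has the form
\[
R(x)=\sum_{P,Q}\beta_{PQ}\,x_P\bigl(c_P(x)-c_Q(x)\bigr),
\]
where $\beta_{PQ}\ge0$ and the sum is over pairs of paths with the same source. Every obedient random flow satisfies $\E[R(x)]\le0$.

\begin{proposition}\label{prop:gap}
For every $\eps\in(0,1/4)$ there are constants $K$ and $\lambda$ such that the following cases are \NP-hard to distinguish. The input is an acyclic network $\calN$ with affine costs, polynomially many paths, and sources $s_1,\dots,s_K$. Each source has an edge of constant cost $2$ to the destination.
\begin{description}
\item[Yes:] There is an obedient random flow of value $1$ with cost at most $3/4+\eps$. Its vector of volumes at the sources has a finitely supported distribution that depends only on $\eps$.
\item[No:] There is a deviation gain $R$ such that every flow $x$, of any value $m\ge0$, satisfies
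\begin{equation}\label{eq:no}
C(x)+R(x)\ge\max\bigl\{1-\eps-\lambda(m-1)^2,\;-\lambda m^2\bigr\}.
\end{equation}
\end{description}
\end{proposition}

\begin{proof}
Choose an integer $q$ such that $\gamma=1/q$ satisfies $4\gamma+\sqrt{5\gamma}\le\eps$. Let $\lambda=q$ and $\delta=\gamma^2$, and take an instance of Lemma~\ref{lem:cover}. Start with the network of Lemma~\ref{lem:steer} for $\Omega=U\times[L]$ and $\Gamma=L$. Add a destination and one further source $s^*$, so that $K=K_0+1$. Then add:
\begin{itemize}
\item for each $u\in U$, a vertex $u$ and an edge $e_u$ to the destination with cost $1+\gamma|U|x$;
\item for each $w\in W$, a vertex $w$ and an edge $e_w$ to the destination with cost $|W|x$;
\item edges of cost $0$ from terminal $(u,\ell)$ to $u$ and to each $w$ in the support of $g_{u\ell}$, and from $s^*$ to each $w\in W$;
\item an \emph{escape edge} of constant cost $2$ from every source and terminal to the destination.
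\end{itemize}
Together, the edges $e_u$ and $e_w$ act like Pigou's two edges with costs $1$ and $x$.

\medskip\noindent
\textbf{Yes case.} Apply Lemma~\ref{lem:steer} with $\nu$ uniform on the terminals $(u,\ell(u))$. The travelers $x/2$ continue over the edges $e_u$, and the blockers $x'/2$ escape at their terminals. Without an alarm, the remaining volume $1/2$ starts at $s^*$. We split it so that $e_w$ costs $1$ for $w\in W_0$, and $(1/2-\gamma)/(1-\gamma)\in[1/2-\gamma,1/2]$ for all other $w$. During an alarm, the remaining volume is spread evenly over the first $K_0$ sources and escapes immediately.

The expected cost is at most $\gamma/4$ before the terminals, $1/2+\gamma/4$ on the edges $e_u$, $1/4+\gamma$ on the edges $e_w$, and $\gamma$ on the escape edges. The total is at most $3/4+3\gamma$.

To bound the regret, consider a traveler. Any other path to a terminal has expected cost at least $1$, by (d) and since the flows were halved. At the traveler's own terminal, $e_u$ and the escape edge cost at least $1$. All edges $e_w$ available there have $w\in W_0$, so their expected cost is at least $1-\gamma$ by (b). The players at $s^*$ have expected volume at least $(1-\gamma)/2$, and every path costs them at least $1/2-\gamma$. The sum in~\eqref{eq:regret} is therefore at least
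\[
\tfrac12(1-\gamma)+\tfrac12(1-\gamma)\bigl(\tfrac12-\gamma\bigr)\ge\tfrac34-2\gamma .
\]
So the regret is at most $5\gamma$. Lemma~\ref{lem:repair}, applied to the direct scheme, gives an obedient flow of cost at most $3/4+3\gamma+\sqrt{5\gamma}\le 3/4+\eps$. It has the same volumes at the sources. By (e), their distribution depends only on $\eps$.

\medskip\noindent
\textbf{No case.} Consider any flow $x$. Let $z_{u\ell}$ be the volume that goes from terminal $(u,\ell)$ to $e_u$, and define $Z$ as in Lemma~\ref{lem:cover}. Let $Y(w)=|W|x_{e_w}$ and $G=\sum_{u,\ell}z_{u\ell}g_{u\ell}$. Write $z$, $y$, and $o$ for the total volumes on the edges $e_u$, the edges $e_w$, and the escape edges, so that $m=z+y+o$.

Let each player who goes from $(u,\ell)$ to $e_u$ keep the path up to the terminal, and switch to $e_w$ with probability $g_{u\ell}(w)/|W|$. Multiplying these probabilities by $\lambda$ gives the deviation gain
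$R(x)=\lambda\bigl(z+\gamma\|Z\|^2-\langle G,Y\rangle\bigr)$. We have
\[
\langle G,Y\rangle=zy+\langle G-z,Y\rangle\le zy+\delta\|Z\|\|Y\|\le zy+\gamma\|Z\|^2+\frac{\delta^2}{4\gamma}\|Y\|^2 .
\]
Since $C(x)\ge z+2o+\|Y\|^2$, $\|Y\|\ge y$, and $\lambda\delta^2/(4\gamma)\le\gamma$, it follows that
\[
C(x)+R(x)\ge z+2o+(1-\gamma)y^2+\lambda z(1-y).
\]
The right-hand side is at least $-\lambda zy\ge-\lambda m^2$. For the other bound, put $\Delta=m-1$, so that $y=1+\Delta-z-o$. Then
\begin{align*}
(1-\gamma)y^2&\ge(1-\gamma)(2y-1)\ge1-\gamma-2|\Delta|-2z-2o,\\
z(1-y)&\ge z^2-z\Delta\ge(z^2-\Delta^2)/2 .
\end{align*}
Using $z\le\gamma/2+\lambda z^2/2$ and $2|\Delta|\le2\gamma+\lambda\Delta^2/2$, we obtain $C(x)+R(x)\ge1-4\gamma-\lambda\Delta^2$.
\end{proof}

\section{No PTAS for Two States}\label{sec:two}

We place the sources of $\calN$ at the exits of a highway. When the demand is low, the exits are almost equally good for the principal, but players prefer late exits. When the demand is high, the highway gets much more congested from one segment to the next. A player who assigns the right small probability to high demand therefore prefers one particular exit. In this way the principal can choose each player's source.

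\begin{theorem}\label{thm:two}
There are constants $\alpha>1$ and $0<d_1<d_2$ such that it is \NP-hard to approximate the optimal cost of private signaling within a factor $\alpha$ in single-commodity networks with affine costs and equally likely demands $d_1$ and $d_2$. This holds for acyclic networks with polynomially many paths.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:gap} with $\eps=1/50$, and define the constants
\[
n=K+2,\quad g=\max\{\lambda,5\},\quad b=2gn,\quad \xi=\frac{\eps}{n},\quad M=\frac{b+5}{\eps},\quad r_k=M^{k-n}\quad(k\in[n]).
\]
Let $\tau_k=\eps/(r_kH)$, where the constant $H$ is so large that $r_1H\ge2b$ and $\tau_1\le\eps^2/100$. The demands are
\[
d_1=\frac{g}{\xi},\qquad d_2=\frac{H}{\xi}\sum_{k=1}^nr_k .
\]
The network consists of $\calN$ and the following \emph{outer} edges.
\begin{itemize}
\item \emph{Highway edges} $e_k=(p_k,v_k)$ with cost $\xi x$ for $k\in[n]$, where $p_1=s$ and $v_n=t$. They are joined by edges $(v_k,p_{k+1})$ of cost $0$.
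\item \emph{Exits} $(v_k,s_k)$ with constant cost $2g(K+1-k)-2\lambda\ge0$ for $k\in[K]$.
\item A \emph{trunk} from the destination of $\calN$ to $p_n$, with cost $\lambda x$.
\item \emph{Ramps} $(s,p_k)$ with constant cost $b$ for $k>1$, and ramps $(v_k,t)$ with cost $\xi(1/r_k-1)x+b$ for $k<n$. On $(s,p_n)$ and $(v_1,t)$ the offset is $2b$ instead of $b$.
\end{itemize}
The \emph{shortcut} $S_k$ is the path whose only highway edge is $e_k$. It has total slope $\xi/r_k$ and total offset $2b$. Every other path contains at least two highway edges, and from the last of them on it coincides with a shortcut. A path without ramps is either the entire highway, or it takes an exit $k$, crosses $\calN$, and ends with the trunk and $e_n$. In the latter case we say that it has \emph{class} $k$.

\medskip\noindent
\textbf{Outer Cost.} Let $C_{\mathrm{out}}(x)$ be the total cost on the outer edges, and let $m$ be the load of the trunk. For any reference loads $\hat x_e$, give outer edge $e$ the \emph{length} $2a_e\hat x_e+b_e$, and give the edges of $\calN$ length $0$. With sums over outer edges $e$, we have the identity
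\begin{equation}\label{eq:tangent}
C_{\mathrm{out}}(x)=\sum_Px_P\,\mathrm{length}(P)-\sum_ea_e\hat x_e^2+\sum_ea_e(x_e-\hat x_e)^2 .
\end{equation}

For demand $d_1$, take $\hat x_e=d_1$ on highway edges, $1$ on the trunk, and $0$ elsewhere. Paths without ramps have length exactly $2gn=b$, and all others have length at least $b$. Thus
\begin{equation}\label{eq:low}
C_{\mathrm{out}}(x)\ge B_1+\lambda(m-1)^2,\qquad\text{where }B_1=gnd_1-\lambda .
\end{equation}
For demand $d_2$, take $\hat x_e=r_kH/\xi$ on the edges of $S_k$, and $0$ elsewhere. Shortcuts have length $2H+2b$. All other paths have length at least $2H+2r_1H\ge2H+2b$. Since $\sum_ea_e\hat x_e^2=d_2H$, we get
\begin{equation}\label{eq:high}
C_{\mathrm{out}}(x)\ge B_2+\lambda m^2,\qquad\text{where }B_2=d_2(H+2b).
\end{equation}

\noindent
\textbf{No Case.} Let $x$ be obedient. A player who crosses $\calN$ can replace that part of the path by any other path from the same source of $\calN$. So the restriction of $x$ to $\calN$, which has value $m$, is obedient and satisfies $\E[R]\le0$. Add the first bound of~\eqref{eq:no} to~\eqref{eq:low}, and the second to~\eqref{eq:high}. Taking expectations gives
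\begin{equation}\label{eq:sound}
2\,\OPT\ge B_1+B_2+1-\eps .
\end{equation}

\noindent
\textbf{Yes Case: The Scheme.} For a flow $f$ in $\calN$, let $f^\tau$ be obtained by multiplying the flow from each source $s_k$ by $\tau_k\le\tau_1$. Note that $C(f^\tau)\le\tau_1C(f)$. Take the obedient flow of Proposition~\ref{prop:gap}, and with probability $1/2$, independently, scale it in this way. The result has cost at most $\frac12(3/4+\eps+\tau_1)$ and regret at most $\tau_1/2$.

Apply Lemma~\ref{lem:repair} to its direct scheme. A profile keeps every player at their source, so it commutes with the scaling. We obtain a random flow $f$ of value $1$ such that the even mixture of $f$ and $f^\tau$ is obedient in $\calN$, and
\begin{equation}\label{eq:inner}
\E[C(f)+C(f^\tau)]\le3/4+2\eps .
\end{equation}

The principal draws $f$ independently of the demand. For demand $d_1$, it extends $f$ to paths of classes $1,\dots,K$ and sends the remaining volume $d_1-1$ along the entire highway. Every highway edge then has load in $[d_1-1,d_1]$ and cost at most $g$.

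For demand $d_2$, it extends $f^\tau$ in the same way. Let $z_k\le1$ be the resulting load of $e_k$, so that $z_n$ is the value of $f^\tau$. Put
\[
H'=H+\xi\,\frac{\sum_{k<n}r_kz_k}{\sum_{k\le n}r_k}\in[H,H+1],
\]
and send volume $r_k(H'/\xi-z_k)\ge0$ along each shortcut $S_k$. These volumes add up to $d_2-z_n$, as required. Every shortcut now costs $H'+2b$, and $e_k$ costs $r_kH'+\xi(1-r_k)z_k$.

Fix a realization of $f$. For a path $Q$, let $A_1(Q)$ be its cost on outer edges at demand $d_1$, and let $H'+A_2(Q)$ be that cost at demand $d_2$. Every path ends like a shortcut, so $A_2(Q)\ge0$. For a path $P$ of class $k$,
\begin{equation}\label{eq:own}
\begin{aligned}
A_1(P)&\le gk+2g(K+1-k)+g\le b-g,\\
A_2(P)&\le\sum_{i\le k}(r_iH'+\xi)+2gK\le2r_kH+b\le3r_kH=3\eps/\tau_k .
\end{aligned}
\end{equation}

\noindent
\textbf{Yes Case: Obedience.} A player on a shortcut knows that the demand is $d_2$. Every path that is not a shortcut then costs at least $H'+r_1H'\ge H'+2b$, so this player obeys.

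A player on the entire highway knows that the demand is $d_1$ and pays at most $gn$. A path with a ramp costs at least $b$. A path of class $k$ saves at most $g(K+1-k)$ on the highway, but pays $2g(K+1-k)-\lambda\ge g(K+1-k)$ for the exit and the trunk. So this player obeys as well.

Now let $P$ have class $k$, and let $f_P$ denote the flow of $f$ on its part in $\calN$. The flow on $P$ is $f_P$ at demand $d_1$ and $\tau_kf_P$ at demand $d_2$. Other paths of class $k$ are no better, by obedience in $\calN$. Comparing with the edge of cost $2$ at $s_k$ also shows that the cost of $P$ inside $\calN$, weighted by these flows and summed over both demands, has expectation at most $2(1+\tau_k)\E[f_P]\le4\,\E[f_P]$. For a path $Q$ that does not have class $k$, it therefore suffices to show that in every realization
\begin{equation}\label{eq:margin}
A_1(Q)+\tau_kA_2(Q)\ge A_1(P)+\tau_kA_2(P)+4 .
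\end{equation}
By~\eqref{eq:own}, the right-hand side is at most $A_1(P)+5$. There are three cases.
\begin{itemize}
\item If $Q$ has a ramp, then $A_1(Q)\ge b\ge A_1(P)+g$.
\item If $Q$ has class $j<k$, then $A_1(Q)\ge A_1(P)+(k-j)(2g-g)\ge A_1(P)+g$.
\item Otherwise $Q$ contains both $e_{k+1}$ and $e_n$. Then $\tau_kA_2(Q)\ge\tau_kr_{k+1}H=\eps M=b+5$.
\end{itemize}
As $g\ge5$ and $A_1(P)\le b$, inequality~\eqref{eq:margin} holds in each case.

\medskip\noindent
\textbf{Yes Case: Cost.} At demand $d_1$, identity~\eqref{eq:tangent} gives $C_{\mathrm{out}}\le B_1+n\xi=B_1+\eps$. At demand $d_2$, the bound on $A_2$ in~\eqref{eq:own} gives $C_{\mathrm{out}}\le d_2(H'+2b)+3\eps$. If $m_k$ is the volume of $f$ at $s_k$, then
\[
d_2(H'-H)=H\sum_{i<n}r_iz_i=H\sum_{k\le K}\tau_km_k\sum_{i\le k}r_i\le2\eps .
\]
Together with~\eqref{eq:inner}, this yields $2\,\OPT\le B_1+B_2+3/4+8\eps$. In view of~\eqref{eq:sound}, the theorem holds for every constant $\alpha$ with
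\[
1<\alpha<\frac{B_1+B_2+0.98}{B_1+B_2+0.91}. \qedhere
\]
\end{proof}

\section{Full Information Revelation}\label{sec:full}

For polynomial costs of degree at most $p$ with non-negative coefficients, the price of anarchy is
\[
\alpha_p=\Bigl(\min_{0\le z\le1}\,z^{p+1}+1-z\Bigr)^{-1},
\]
and $\alpha_1=4/3$~\cite{RT02,R03}. No scheme is cheaper than the expected system optimum, so revealing the state costs at most $\alpha_p\OPT$~\cite{BCKS16,NX}. We show that this guarantee is the best possible in polynomial time, unless $\textsf{P}=\NP$.

\begin{theorem}\label{thm:tight}
For affine costs and every $\alpha<4/3$, it is \NP-hard to approximate the optimal cost of private signaling within a factor $\alpha$ in each of the following settings:
\begin{enumerate}
\item[(i)] unknown demand with total volume $1$, where the numbers of sources and states are constants depending only on $\alpha$;
\item[(ii)] unknown offsets with a single commodity and three states.
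\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:gap} with a small $\eps$. For (i), use the network $\calN$, and let the prior be the fixed distribution of source volumes from the Yes case. Then $\OPT\le3/4+\eps$ in the Yes case. In the No case, \eqref{eq:no} with $m=1$ gives $\OPT\ge1-\eps$.

For (ii), add a source $s$ with demand $1$, and an \emph{entrance} $(s,s_k)$ for each $k$. The states $0,1,2$ have probabilities $1-2\eps,\eps,\eps$. With $M=2/\eps$, entrance $k$ has constant cost $0$, $M^{K-k}$, and $M^{k-1}$ in these states. In the No case, again $\OPT\ge1-\eps$.

In the Yes case, let $f$ be the obedient flow in $\calN$. In state $0$, recommend $f$. In state $1$, scale its part at $s_k$ by $M^{k-K}$, and send the remaining volume over entrance $K$ and the edge of cost $2$. In state $2$, scale by $M^{1-k}$ and use entrance $1$ for the remainder. In each of the states $1$ and $2$, the expected cost is at most $2$ on the entrances and $3$ in $\calN$. So these states contribute at most $10\eps$ in total.

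Let $x$ be this random flow, and let $P$ be a path through entrance $k$. We claim that every path $Q$ satisfies $\E[x_Pc_Q(x)]\ge(1-2\eps)\E[f_Pc_P(f)]$. If $Q$ uses entrance $k$, this follows from state $0$ and the obedience of $f$. If $Q$ uses an entrance $j<k$, state $1$ alone contributes at least $\eps M\,\E[f_P]=2\,\E[f_P]\ge\E[f_Pc_P(f)]$. For $j>k$, state $2$ does the same.

Hence $x$ has regret at most $10\eps$, and Lemma~\ref{lem:repair} gives $\OPT\le3/4+O(\sqrt\eps)$.
\end{proof}

With affine costs and unknown offsets, the best public scheme on a series-parallel network simply reveals the state~\cite{GHKK22}. For private signals, these networks already attain the worst possible approximation threshold.

\begin{theorem}\label{thm:poly}
Let $p\ge1$ be an integer and $\alpha<\alpha_p$. For polynomial costs of degree at most $p$ with unknown offsets, it is \NP-hard to approximate the optimal cost of private signaling within a factor $\alpha$, even on single-commodity series-parallel networks.
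\end{theorem}

\begin{proof}
Take a 3-CNF formula with $n\ge2$ variables, a small $\eps>0$, and $M=2n/\eps$. There is one state for each literal, with probability $\eps/(2n)$, and a normal state with probability $1-\eps$. The demand is $1$, and the network has two parallel branches.

The upper branch is an edge of cost $x^p$, followed by $n$ parallel edges, one per variable. The edge of a variable costs $M$ in the states of its two literals, and $0$ otherwise. The lower branch is an edge of cost $1$, followed in series by one bundle of parallel edges per clause. The bundle has an edge for each literal $\ell$ of the clause, which costs $2M$ in state $\ell$ and $0$ otherwise.

Suppose the formula is unsatisfiable, and an obedient flow has $\E[x_P]>0$ for a lower path $P$. Put $w_\ell=\E[x_P\one_{\theta=\ell}]$. If all literals $\ell$ on $P$ had $w_\ell<w_{\bar\ell}$, they would be consistent and satisfy the formula. So some literal on $P$ has $w_\ell\ge w_{\bar\ell}$. Let $Q$ be the upper path through its variable. The first edge of $Q$ costs less than $1$ whenever $x_P>0$, so
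\[
\E[x_Pc_Q(x)]<\E[x_P]+M(w_\ell+w_{\bar\ell})\le\E[x_P]+2Mw_\ell\le\E[x_Pc_P(x)].
\]
This contradicts obedience. Thus everyone takes the upper branch, and $\OPT\ge1$.

Now fix a satisfying assignment and a lower path $P$ of true literals. Let $z$ attain the minimum in the definition of $\alpha_p$. In the normal state and the states of false literals, recommend $P$ to a volume of $1-z$. In every state, send all remaining players over the upper branch and a variable edge that currently costs $0$. These players are always on a shortest path.

A player sent to $P$ pays $1$, and no lower path is cheaper. For each variable, this player assigns probability at least $\eps/(2n)=1/M$ to the state of its false literal. So every upper path has expected cost at least $1$. The flow is obedient, and $\OPT\le1/\alpha_p+\eps$.
\end{proof}

\section{Computing Near-Optimal Schemes}\label{sec:ptas}

We return to a single commodity with affine costs and unknown demand, now with any number of states. Let $d_{\max}$ be the largest demand. The game has \emph{congestion ratio} at most $W$ if $c_e(d_{\max})\le Wc_e(0)$ for all edges $e$. The network is arbitrary and may have exponentially many paths.

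\begin{theorem}\label{thm:ptas}
There is a function $F$ such that, for single-commodity games with affine costs, unknown demand, and congestion ratio at most $W$, a private scheme with equilibrium cost at most $(1+\eps)\OPT$ can be computed in time $F(W,\eps)$ times a fixed polynomial in the input size. The scheme uses at most $F(W,\eps)$ signals.
\end{theorem}

\begin{proof}
Scale the volumes so that $d_{\max}=1$. Then $a_e+b_e\le Wb_e$ for all $e$. If some path has total offset $0$, it always costs $0$ and we are done. Otherwise, scale the costs so that the smallest total offset of a path is $1$. That path never costs more than $W$.

Hence only \emph{short} paths, with total offset at most $W$, can be best responses. Flows of value $1$ on short paths have $\|\cdot\|_a\le W$. With $\bar d=\E[d_\theta]$, every obedient flow has cost between $\bar d$ and $W\bar d$. Fix an obedient flow $x$ and a small $\eta>0$ with $1/\eta$ an integer. Below, $O(\cdot)$ hides factors that depend only on $W$.

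\medskip\noindent
\textbf{Pooling Signals.} Let $\calI$ be a partition of the paths with $\E[x_P]>0$, and let $\chi_P$ be the unit flow on $P$. For $I\in\calI$ define
\[
y_I=\sum_{P\in I}x_P,\qquad f_I=\sum_{P\in I}\frac{\E[x_P]}{\E[y_I]}\chi_P,\qquad x^\calI=\sum_{I\in\calI}y_If_I .
\]
This is a scheme with signal set $\calI$ together with a profile, and $\E[x^\calI]=\E[x]$. The \emph{energy} of $\calI$ is $\sum_I\E[y_I]\|f_I\|_a^2\in[0,W^2\bar d]$.

Refine $\calI$ to a partition $\calJ$ as follows. Two paths of the same part stay together if their vectors $\E[x_Py]/\E[x_P]\in[0,1]^\calI$ lie in the same cell of a grid of width $\eta/|\calI|$. If $I(J)$ is the part containing $J\in\calJ$, the energy increases by
\[
\sum_{J\in\calJ}\E[y_J]\,\|f_J-f_{I(J)}\|_a^2 .
\]
Start from the trivial partition and refine repeatedly. Within $\lceil W^2/\eta^2\rceil$ steps, the increase is at most $\eta^2\bar d$. Fix the partitions $\calI$ and $\calJ$ of this step. The size of $\calI$ is at most some number $N=N(W,\eta)$.

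Let $v_P=\E[x_Px^\calI]/\E[x_P]$, so that $\|v_P\|_a\le W$. For $J\in\calJ$ let $v_J$ be one of the vectors $v_P$ with $P\in J$. By the choice of the grid, $\|v_P-v_J\|_a\le\eta W$ for all $P\in J$. Using Cauchy--Schwarz in the last step,
\begin{align*}
\E\langle x^\calI,x^\calI-x\rangle_a
&=\sum_{J}\sum_{P\in J}\E[x_P]\,\langle v_P,f_{I(J)}-\chi_P\rangle_a\\
&\le\sum_J\E[y_J]\,\langle v_J,f_{I(J)}-f_J\rangle_a+2\eta W^2\bar d\;\le\;3\eta W^2\bar d .
\end{align*}
On the other hand, obedience of $x$ gives $\E\sum_ec_e(x_e)(x_e-x^\calI_e)\le0$. The offsets cancel because $\E[x^\calI]=\E[x]$, so $\E\langle x,x-x^\calI\rangle_a\le0$. Adding the two bounds yields
\begin{equation}\label{eq:close}
\E\|x^\calI-x\|_a^2\le3\eta W^2\bar d .
\end{equation}

Write $D(x,x')=\sum_ec_e(x_e)(x_e-x'_e)$. Let $x'=\sum_Iy_If'_I$ for any profile $f'$ on short paths. Obedience gives $\E[D(x,x')]\le0$. By~\eqref{eq:close} and $\E[d_\theta^2]\le\bar d$,
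\[
\E[D(x^\calI,x')]-\E[D(x,x')]=\E\langle x^\calI-x,\;x^\calI+x-x'\rangle_a\le O(\sqrt\eta)\,\bar d .
\]
So the pooled profile has regret $O(\sqrt\eta)\bar d$. The same estimate with $x'=0$ shows that its cost is at most $\E[C(x)]+O(\sqrt\eta)\bar d$.

\medskip\noindent
\textbf{Discretization.} Add unused signals so that there are exactly $N$. For fixed profiles $f$ and $f'$ on short paths, $C(x^\calI)/d_\theta$ and $D(x^\calI,x')/d_\theta$ are functions of the pair $(d_\theta,y/d_\theta)$. They are bounded by $O(1)$ and are $O(1)$-Lipschitz in the $\ell_1$-norm. Moreover, $\E[C(x^\calI)]$ and $\E[D(x^\calI,x')]$ equal $\bar d$ times the means of these functions under the probability measure with density $d_\theta/\bar d$.

Cut $(0,1]$ into intervals of length $\eta$, and fix a finite rational $\eta$-net $S$ of the simplex on $N$ signals, in the $\ell_1$-norm. For each interval, take the law of $y/d_\theta$ under the reweighted measure, conditioned on $d_\theta$ lying in the interval. Move this law to $S$, and round its probabilities up or down to multiples of $\eta/|S|$, keeping their sum. Define a new scheme that draws $y/d_\theta$ from the rounded law whenever $d_\theta$ lies in that interval.

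Replacing $d_\theta$ by the endpoint of its interval shows that each of the means above changes by $O(\eta)$. So the bounds on cost and regret persist. By Lemma~\ref{lem:repair}, the new scheme has equilibrium cost at most $\E[C(x)]+O(\eta^{1/4})\bar d$.

\medskip\noindent
\textbf{Algorithm.} The number of lists of rounded laws depends only on $W$ and $\eta$. For each list, compute an equilibrium by minimizing the potential from Lemma~\ref{lem:repair} over $N$ edge flows. This is a convex quadratic program and can be solved in polynomial time~\cite{KTK80}. Return the cheapest scheme. Since $x$ was arbitrary and $\bar d\le\OPT$, its cost is at most $(1+O(\eta^{1/4}))\OPT$. A sufficiently small $\eta$ proves the theorem.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:cover}}\label{app:cover}

A Label Cover instance is a biregular bipartite graph with sides $U_0$ and $V$, together with a map $\pi_{uv}\colon[L_0]\to[L_1]$ for each edge $uv$. A labeling of both sides satisfies $uv$ if $\pi_{uv}$ maps the label of $u$ to the label of $v$. We use the following standard result~\cite{ALMSS,Raz98,Feige98}. For every $\eta>0$ there are constants $L_0,L_1$ such that it is \NP-hard to distinguish instances in which all edges can be satisfied from instances in which no labeling satisfies more than an $\eta$ fraction of them.

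\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Choose $\eta>0$ and an integer $r$ with $\sqrt{q\eta}+q/\sqrt r\le\delta$. Let $W$ be the set of pairs $(v,h)$ with $v\in V$ and $h\colon[L_1]\to[q]$. For $u\in U_0$ and $\ell\in[L_0]$, let $f_{u\ell}$ be the density of the uniform distribution on
\[
\{(v,h): v\text{ is adjacent to }u\text{ and }h(\pi_{uv}(\ell))=1\}.
\]
Let $U=U_0^r$ and identify $[L]$ with $[L_0]^r$. For tuples $u$ and $\ell$, set $g_{u\ell}=\frac1r\sum_{i=1}^rf_{u_i\ell_i}$. The instance has polynomial size.

Suppose a labeling satisfies all edges, and let $a(v)$ be the label of $v\in V$. Label the tuples in $U$ coordinatewise. Then $W_0=\{(v,h):h(a(v))=1\}$ is as required in the Yes case.

Now suppose that no labeling satisfies more than an $\eta$ fraction. Given $z\ge0$, let $\bar z=\sum_{u,\ell}z_{u\ell}$, which is the mean of $Z$. Let $Z_i(u_0)$ be the mean of $Z$ over the tuples with $i$-th coordinate $u_0$, and put $\rho=\frac1r\sum_iZ_i$. The functions $u\mapsto Z_i(u_i)-\bar z$ are projections of $Z$ onto mutually orthogonal subspaces. Hence $\sum_i\|Z_i-\bar z\|^2\le\|Z\|^2$, and
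\[
\|\rho-\bar z\|\le\|Z\|/\sqrt r .
\]

Collecting the coefficients of the densities $f_{u\ell}$, we find distributions $p_u$ on $[L_0]$, for $u\in U_0$, such that $\sum z_{u\ell}g_{u\ell}=\Phi\rho$. Here $\Phi$ is the linear map
\[
\Phi\psi=\frac1{|U_0|}\sum_{u\in U_0}\psi(u)\sum_{\ell\in[L_0]}p_u(\ell)f_{u\ell}.
\]
By biregularity, $(\Phi\psi)(v,h)=q\,\E\bigl[\psi(u)\one\{h(\pi_{uv}(\ell))=1\}\bigr]$, where $u$ is a uniform neighbor of $v$ and $\ell$ is drawn from $p_u$. In particular, $\|\Phi\psi\|\le q\|\psi\|$.

Let $p_v$ be the law of $\pi_{uv}(\ell)$ in this experiment. Then $(\Phi1)(v,h)=q\sum_ap_v(a)\one\{h(a)=1\}$. Over a uniform $h$, this has mean $1$ and variance $(q-1)\sum_ap_v(a)^2$. The average of $\sum_ap_v(a)^2$ over $v$ is the expected fraction of satisfied edges when all labels are drawn independently from the distributions $p_u$ and $p_v$. It is therefore at most $\eta$, and $\|\Phi1-1\|\le\sqrt{q\eta}$. Since $\bar z\le\|Z\|$, we conclude that
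\[
\Bigl\|\sum_{u,\ell}z_{u\ell}(g_{u\ell}-1)\Bigr\|
\le\|\Phi(\rho-\bar z)\|+\bar z\,\|\Phi1-1\|
\le\Bigl(\frac q{\sqrt r}+\sqrt{q\eta}\Bigr)\|Z\|\le\delta\|Z\|. \qedhere
\]
\end{proof}

\end{document}
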